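\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof that the Birkhoff model has Markov degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yamaguchi, Ogawa and Takemura that the Birkhoff model for rankings of $r$ out of $n$ candidates has Markov degree three.
The proof needs one lemma, obtained from Hall's marriage theorem by a one-line count, and every dataset occurring in it consists of valid votes.
The method also applies to flow polytopes.
\end{abstract}

\section{Preliminaries}
\label{sec:intro}

Yamaguchi, Ogawa and Takemura \cite{yot} showed that the toric ideal of the Birkhoff model is generated in degree at most three, as conjectured by Diaconis and Eriksson \cite{de}, and that this remains true when only $r$ of the $n$ candidates are ranked.
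Their argument develops the method of Jacobson and Matthews \cite{jm} for Latin squares.
The bound also follows from a theorem of Asratian and Mirumian on edge colorings \cite{am,as1,as2}, as explained in \cite{mmot}, and from a theorem of Aksen, Mikl\'os and Zhou \cite{amz} on half-regular factorizations.
Here we give a short direct proof.
The closest earlier argument is that of \cite{amz}, with which ours shares the device of correcting a slightly defective vote one entry at a time.
Section \ref{subsec:comparison} compares the proofs.

Write $[m]=\{1,\dots,m\}$ and let $1\le r\le n$.
In an election with candidate set $[n]$, a {\em vote} is a list $\sigma=(\sigma(1),\dots,\sigma(r))$ of distinct candidates, and $S_{n,r}$ is the set of all votes.
The {\em $(n,r)$-Birkhoff model} gives $\sigma$ a probability proportional to $\prod_{j=1}^r\psi_{j\sigma(j)}$.
A {\em dataset} is a finite multiset of votes.
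Its {\em sufficient statistic} $(t_{jk})$ records how many of its votes put candidate $k$ in position $j$, and it determines the number of votes $N=\sum_k t_{1k}$.
The datasets with a given sufficient statistic form a {\em fiber}.

For a field $K$, the toric ideal $I_{n,r}$ of the model is the kernel of
\[
K[\,p(\sigma)\mid\sigma\in S_{n,r}\,]\rightarrow K[\,\psi_{jk}\mid j\in[r],\ k\in[n]\,],
\qquad p(\sigma)\mapsto\prod_{j=1}^r\psi_{j\sigma(j)} .
\]
For a dataset $P$, the monomial $p^P=\prod_{\sigma\in P}p(\sigma)$ is sent to $\prod_{j,k}\psi_{jk}^{t_{jk}}$.
Hence $I_{n,r}$ is spanned over $K$ by the binomials $p^P-p^{P'}$ with $P$ and $P'$ in a common fiber.

The only result quoted in the proof is Hall's marriage theorem \cite{hall}:
{\em a finite family of finite sets has a system of distinct representatives if, for every $m$, the union of any $m$ of the sets has at least $m$ elements.}

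\section{Main result and its proof}
\label{sec:main}

\begin{theorem}[{\cite[Theorem 2.1]{yot}}]
\label{thm:main}
Let $2\le r\le n$ and $n\ge3$. Over any field, the binomials of degree two and three in $I_{n,r}$ generate $I_{n,r}$.
\end{theorem}

We first write votes as matrices.
Put the unranked candidates in an extra position $0$, so that position $j$ holds $b_j$ candidates, where
\[
b=(b_0,b_1,\dots,b_r)=(n-r,1,\dots,1).
\]
Identify a vote with the $(r+1)\times n$ matrix whose $(j,k)$-entry is $1$ if candidate $k$ is in position $j$, and $0$ otherwise.
Then the votes are exactly the nonnegative integer matrices with column sums one and row sums $b$.
Since $t_{0k}=N-\sum_{j\ge1}t_{jk}$, two datasets lie in the same fiber if and only if their votes have the same sum.
Inequalities between matrices are entrywise, and $e_0,\dots,e_r$ are the unit vectors.

\begin{definition}
A {\em near-vote} is an $(r+1)\times n$ matrix $W$ with entries in $\{0,1\}$, column sums one, and row sums $b-e_u+e_v$ for some positions $u,v$.
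We allow $u=v$, in which case $W$ is a vote.
Votes $V_1,\dots,V_m$ {\em cover} $W$ if $W\le V_1+\dots+V_m$.
\end{definition}

For instance, let $n=4$ and $r=2$. The votes $(3,1)$ and $(4,2)$ cover the near-vote on the left:
\[
\begin{bmatrix}0&1&0&0\\0&0&1&1\\1&0&0&0\end{bmatrix}
\le
\begin{bmatrix}0&1&0&1\\0&0&1&0\\1&0&0&0\end{bmatrix}
+
\begin{bmatrix}1&0&1&0\\0&0&0&1\\0&1&0&0\end{bmatrix}.
\]

The plan is to move a near-vote towards a target vote, one column at a time, while keeping it covered by two votes of the dataset.
Changing a column may call for a third vote, and the lemma brings the number back to two.

\begin{lemma}
\label{lem:cover}
If three votes cover a near-vote $W$, then there are three votes with the same sum, two of which cover $W$.
\end{lemma}

\begin{proof}
Let $S$ be the sum of the three votes. We first find a vote $Q_3\le S-W$.

The matrix $X=S-W=(x_{jk})$ is nonnegative, with column sums two and row sums $2b+e_u-e_v$.
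Give position $j$ exactly $b_j$ seats, and allow candidate $k$ to take any of them if $x_{jk}>0$.
Consider any $m$ candidates, and let $J$ be the set of positions allowed to at least one of them.
Their $m$ columns of $X$ vanish outside the rows in $J$, so
\begin{equation}
\label{eq:count}
2m\le 2\sum_{j\in J}b_j+1,\qquad\text{and hence}\qquad m\le\sum_{j\in J}b_j .
\end{equation}
By Hall's theorem the $n$ candidates can take distinct allowed seats.
This fills all $n$ seats, and so defines a vote $Q_3\le S-W$.

The same argument, with the near-vote $Q_3\le S$ in place of $W$, gives a vote $Q_2\le S-Q_3$.
The remainder $Q_1=S-Q_2-Q_3$ is a nonnegative integer matrix with column sums one and row sums $b$, so it is a vote.
Finally, $Q_1+Q_2=S-Q_3\ge W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An {\em exchange} replaces at most three votes of a dataset by votes with the same sum.
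It changes $p^P$ by a multiple of a binomial in $I_{n,r}$ of degree at most three.
As $I_{n,r}$ has no nonzero binomial of degree one, it suffices to connect any two datasets $P,P'$ in a fiber by exchanges.
We use induction on the number $N$ of votes. For $N\le3$ one exchange is enough, so let $N\ge4$.

Fix a vote $T$ of $P'$.
Among all near-votes covered by two votes of some dataset reachable from $P$ by exchanges, choose $W$ agreeing with $T$ in the most columns.
Such near-votes exist, since any vote of $P$ is one.
Let $D$ be the corresponding dataset and let $V_1,V_2$ be the two votes of $D$ covering $W$.

Suppose that $W\ne T$.
We move one candidate $k$ from its position $i$ in $W$ to its position $j\ne i$ in $T$, so that the resulting matrix $W'$ is again a near-vote.
If $W$ is a vote, any candidate placed differently in $W$ and $T$ will do.
Otherwise $W$ has row sums $b-e_u+e_v$ with $u\ne v$, so some candidate $k$ is in position $u$ in $T$ but not in $W$.
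Moving this candidate gives row sums $b-e_i+e_v$.

Since $D$ and $P'$ have the same sum, some vote of $D$ puts $k$ in position $j$.
Every other $1$ of $W'$ occurs in $V_1$ or $V_2$, so three votes of $D$ cover $W'$.
By Lemma \ref{lem:cover}, after one exchange two votes cover $W'$.
But $W'$ agrees with $T$ in more columns than $W$ does, a contradiction.

Thus $T=W\le V_1+V_2$, and $V_1+V_2-T$ is a vote by its row and column sums.
Exchanging $V_1,V_2$ for $T$ and $V_1+V_2-T$ gives a dataset containing $T$.
Remove one copy of $T$ from this dataset and from $P'$, and apply the induction hypothesis.
\end{proof}

\section{An indispensable move of degree three}
\label{sec:cubic}

For completeness we verify the fact, stated in \cite{yot}, that degree three is needed whenever $r\ge2$ and $n\ge3$.

For a permutation $\rho$ of $[3]$, let $\sigma_\rho$ consist of the first $r$ entries of $(\rho(1),\rho(2),\rho(3),4,\dots,n)$.
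These six votes are distinct and agree on the candidates $k\ge4$.
They place the candidates $1,2,3$ in all possible ways in the three positions $1,2,\ell$, where $\ell=3$ if $r\ge3$ and $\ell=0$ if $r=2$.
Let $P$ and $P'$ be the datasets given by the even and the odd permutations.
They have the same sum $S$, whose first three columns have entries at most one.

A vote $V\le S$ agrees with the six votes on the candidates $k\ge4$, so by its row sums it is one of them.
If two permutations of $[3]$ are equal or have opposite signs, they agree somewhere, and their votes share a $1$ in the first three columns.
Two such votes cannot occur together in a dataset with sum $S$.
Hence the fiber is $\{P,P'\}$.
Since $P$ and $P'$ have no common vote, $p^P-p^{P'}$ is not generated by the binomials of degree two.
Together with Theorem \ref{thm:main}, this shows that the Markov degree is exactly three.

\section{Discussion}
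\label{sec:discussion}

We close with the relation to earlier proofs and with an extension. Neither is needed for Theorem \ref{thm:main}.

\subsection{Comparison with earlier proofs}
\label{subsec:comparison}

The proofs in \cite{yot} and \cite{amz} follow \cite{jm} in having two stages.
They first build a path through a larger space containing invalid datasets, and then convert it into a path inside the fiber.
In \cite{yot} this takes three kinds of invalid votes, six lemmas and a nested case analysis of chains of swaps.

Theorem 4.7 of \cite{amz} gives the bound when its two vertex classes are read as voters and candidates, and its colors as positions.
Its proof has four lemmas.
Two of them use trails in an auxiliary digraph to repair datasets with two and with three defective votes.
The third builds a path through such datasets that permutes one vote along a cycle, and the fourth converts this path.
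The result is then applied cycle by cycle.

Several of our ingredients appear in this earlier work.
The induction that matches one vote and removes it is used in both papers.
A near-vote that is not a vote is a vertex with a ``deficiency'' in the sense of \cite{amz}, where it is also corrected one entry at a time.
Walking between perfect matchings through near-perfect ones is older still; see \cite{js}.
The count \eqref{eq:count} is the usual verification of Hall's condition for regular bipartite graphs, with one unit to spare.

The simplification comes from keeping the near-vote outside the dataset and remembering only the inequality $W\le V_1+V_2$.
There are then no invalid datasets to repair, no chains of swaps to follow and no path to convert.
The proof also shows where the number three comes from: removing a near-vote from three votes leaves column sums two, and the factor two absorbs the error of one in \eqref{eq:count}.

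The edge coloring theorem of \cite{am,as1,as2} is cited here from its statement in \cite{mmot}. We have not made a detailed comparison with the proofs in those three papers.

\subsection{Extension to flow polytopes}
\label{subsec:flows}

Using the result of \cite{yot}, Domokos and Jo\'o \cite{dj} extended the degree bound to flow polytopes; see also \cite{kot} for transportation polytopes.
The argument of Section \ref{sec:main} proves this extension directly.

Let $\partial$ be the vertex-arc incidence matrix of a finite acyclic digraph, so that an arc from $u$ to $v$ has column $e_v-e_u$, and let $b$ be an integer vector indexed by the vertices.
A {\em flow} is a nonnegative integer vector $x$ with $\partial x=b$.

\begin{proposition}[\cite{dj}]
Two multisets of $N$ flows with the same sum are connected by steps that replace at most three flows by equally many flows with the same sum.
\end{proposition}

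\begin{proof}
Call a nonnegative integer vector $w$ a {\em near-flow} if $\partial w=b-e_u+e_v$ for some vertices $u,v$.
Only two steps of Section \ref{sec:main} change.

First, given a sum $s$ of three flows and a near-flow $w\le s$, we need a flow $q\le z=s-w$.
We use the standard halving along an Euler partition (cf.\ \cite{gabow}).
Since $\partial z=2b+e_u-e_v$, the arcs on which $z$ is odd form an undirected graph whose vertices of odd degree are $u$ and $v$, or which has none if $u=v$.
This graph splits into cycles and a possibly empty path from $u$ to $v$.
Traversing these gives a vector $c$, equal to $\pm1$ on those arcs and $0$ elsewhere, with $\partial c=e_v-e_u$.
Then $q=(z+c)/2$ is a flow with $q\le z$.
The rest of Lemma \ref{lem:cover} follows as before.

Second, we measure the distance from $w$ to the target flow $\tau$ by $\|\tau-w\|_1$.
Suppose that $w\neq\tau$ is covered by the flows $x_1,x_2$ of the current multiset.
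We obtain a near-flow $w'$ by moving one coordinate $w(f)$ one unit towards $\tau(f)$.
If $u=v$, any arc $f$ with $w(f)\ne\tau(f)$ will do.
Otherwise $\partial(\tau-w)$ is positive at $u$, so $f$ can be chosen with $\partial(w'-w)=e_u-e_i$ for some vertex $i$, and then $\partial w'=b-e_i+e_v$.
If $x_1,x_2$ do not cover $w'$, then $x_1(f)+x_2(f)=w(f)<\tau(f)$, so a third flow of the multiset is positive on $f$.
In either case three flows cover $w'$, and the proof finishes as that of Theorem \ref{thm:main}.
\end{proof}

Votes are flows on the complete bipartite digraph from candidates to positions, so this also proves Theorem \ref{thm:main} without Hall's theorem.

\end{document}
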